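\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ag}{\mathfrak{A}}
\newcommand{\Bg}{\mathfrak{B}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\Kern}{\operatorname{Kern}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}

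\begin{document}

\title[Inverse-closedness by division with remainder]
{Inverse-closedness of integral operators\\ by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of I.~and D.~Belti\c t\u a on inverse-closed
algebras of integral operators with operator-valued kernels on locally compact groups.
Inverses are obtained from a division with remainder in the covariance algebra.
The proof relies on Pt\'ak's inequality for the spectral radius, and it needs neither
simple modules nor crossed product $C^*$-algebras. The amenability hypothesis is not used.
\end{abstract}

\maketitle

\section{Introduction}

In spectral theory one often needs to know that the inverse of an operator inherits the
off-diagonal decay of its kernel. For kernels on a locally compact group~$G$ that are
dominated by an integrable function of $xy^{-1}$, this is a noncommutative form of Wiener's
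lemma. Discrete groups were treated in \cite{FGL08}. I.~and D.~Belti\c t\u a
\cite[Th.~3.10]{BB15} proved such a result for operator-valued kernels with uniformly
continuous diagonals, assuming that $G$ is unimodular, amenable, and rigidly symmetric as a
discrete group. The scalar case is due to Fendler, Gr\"ochenig and Leinert
(see \cite{FGL10}, with proofs in \cite{FL16}). The purpose of this note is to give a simpler
proof of the operator-valued theorem (Theorem~\ref{main}).

The operators in question are the image of a covariance algebra~$\Bg$, and the earlier
argument has two parts. The first shows that $\Bg$ is symmetric, by Poguntke's method
\cite{Po92}. A simple $\Bg$-module is made into a Banach module over the discrete covariance
algebra~$\Bg_d$ and is shown to remain simple. Leptin's criterion \cite{Le76} gives it an
inner product, the resulting representation is integrated back to~$\Bg$, and the criterion
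is applied again. This is the route of \cite[App.~A]{BB15} and \cite[\S 3]{FL16}, and of
\cite{FJM21} for Fell bundles. The second part identifies the enveloping $C^*$-algebra
of~$\Bg$, by means of the theorem on crossed products by amenable groups and a unitary
operator from Takai duality.

We replace both parts by computations. For any $f,h\in\Bg$ one can write
$$h=g(\1-f)+\psi f\quad\text{with }g\in\Bg,\ \psi\in\Bg_d,\ \norm{\psi}\le3\norm{h}$$
(Lemma~\ref{division}). This identity yields the resolvent of a self-adjoint element
of~$\Bg$ from a single inverse in~$\Bg_d$. In place of the second part, we read off the
subexponential growth of~$G$ from the powers of one explicit unitary element
(Lemma~\ref{growth}), after which a classical estimate of Hulanicki applies.
Apart from routine properties of convolutions and Bochner integrals, the only result we
quote is Pt\'ak's textbook theorem on hermitian algebras. The ideas taken from earlier work
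are identified where they occur; see especially Remarks~\ref{rem_growth} and~\ref{history}.

Section~\ref{Sect1} draws two consequences from Pt\'ak's theorem.
Section~\ref{Sect2} contains the division lemma and the proof of Theorem~\ref{main}.

\subsection*{General notation}
Involutions of Banach algebras are isometric, and $r(x)=\lim_n\norm{x^n}^{1/n}$ is the
spectral radius. A unital subalgebra is \emph{inverse-closed} if it contains the inverse of
each of its elements that is invertible in the ambient algebra. For a locally compact
group~$G$ we write $e$ for the unit, $|E|$ for the left Haar measure of a set~$E$, and $G_d$
for the same group with the discrete topology. The function on~$G$ that equals $m$ at~$s$ and
vanishes elsewhere is denoted by $m\delta_s$.

\section{Preliminaries on hermitian algebras and growth of groups}\label{Sect1}

\begin{definition}
A unital Banach $*$-algebra is \emph{hermitian} if its self-adjoint elements have real
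spectrum, and \emph{symmetric} if every $x^*x$ has spectrum in $[0,\infty)$.
The second property implies the first, by the spectral mapping theorem.
A discrete group $\Gamma$ is \emph{rigidly symmetric} if the convolution algebra
$\ell^1(\Gamma,\Cc)=\ell^1(\Gamma)\widehat\otimes\,\Cc$ is symmetric for every
$C^*$-algebra~$\Cc$. We need this only for unital~$\Cc$.
\end{definition}

Pt\'ak's theorem (\cite{Pt72}; see also \cite[\S 41]{BD73} or \cite[Th.~33.1]{DB86}) states
that \emph{on a hermitian Banach $*$-algebra the function $x\mapsto r(x^*x)^{1/2}$ is a
seminorm which dominates~$r$}. Since $r(y^*y)\le\norm{y}^2$, it gives
\begin{equation}\label{ptak}
r(x+y)\le r(x^*x)^{1/2}+\norm{y}
\end{equation}
for all elements $x,y$ of such an algebra. The spectral radius is determined by the norm,
so \eqref{ptak} holds in every closed $*$-subalgebra as well.

The first consequence is obtained by the device of Arens that is commonly used to show that
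$C^*$-algebras are hermitian.

\begin{lemma}\label{strip}
Let $\Ag$ be a closed unital $*$-subalgebra of a hermitian Banach $*$-algebra.
If $b=b^*\in\Ag$, $\psi\in\Ag$ and $z\in\CC$ satisfy $\norm{\psi}<|\Img z|$, then
$z\1-b-\psi$ is invertible in~$\Ag$.
\end{lemma}

\begin{proof}
Suppose that $z$ is in the spectrum of $b+\psi$ in $\Ag$. For real $t$,
inequality~\eqref{ptak} gives
$$|\Img z+t|\le r(b+\ie t\1+\psi)\le(\norm{b}^2+t^2)^{1/2}+\norm{\psi}.$$
Letting $t\to\pm\infty$ we get $|\Img z|\le\norm{\psi}$, a contradiction.
\end{proof}

\begin{lemma}\label{growth}
Let $G$ be a locally compact group such that $G_d$ is rigidly symmetric. Then
$\limsup_n|Q^n|^{1/n}\le1$ for every compact neighborhood $Q$ of~$e$.
\end{lemma}

\begin{proof}
By compactness $Q^2\subseteq FQ$ for a finite set $F\subseteq G$. By induction
$Q^{n+1}\subseteq F^nQ$, so $|Q^{n+1}|\le\#(F^n)\,|Q|$, and it suffices to bound $\#(F^n)$.

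Let $\Hc$ be a Hilbert space with an orthonormal basis $(v_\omega)$ indexed by all sequences
$\omega\colon\ZZ\to F$. Define a unitary operator by $Uv_\omega=v_{\sigma\omega}$, where
$(\sigma\omega)_k=\omega_{k+1}$. For $s\in F$ let $P_s$ be the projection onto the closed
span of the vectors $v_\omega$ with $\omega_0=s$. Put
$$u=\sum_{s\in F}UP_s\,\delta_s\in\ell^1(G_d,\Bc(\Hc)).$$
Then $u^*u=\sum_{s,t}P_sP_t\,\delta_{s^{-1}t}=\1$, so $r(u)\le1$ by~\eqref{ptak}.
On the other hand,
$$u^n(x)v_\omega=v_{\sigma^n\omega}\quad\text{whenever }\omega_{n-1}\cdots\omega_1\omega_0=x.$$
Hence $\norm{u^n(x)}\ge1$ for every $x\in F^n$, and $\#(F^n)\le\norm{u^n}$.
Therefore $\limsup_n\#(F^n)^{1/n}\le r(u)\le1$.
\end{proof}

\begin{remark}\label{rem_growth}
Stronger necessary conditions are known for discrete groups. If $\ell^1(\Gamma)$ is
hermitian, then $\Gamma$ is amenable by Samei and Wiersma \cite{SW20}. By a recent preprint of
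Omland \cite{Om26} it is even FC-hypercentral, so its finitely generated subgroups have
polynomial growth. We use neither result: the freedom to choose the coefficient algebra makes
the direct argument above possible. Either \cite{SW20} or Lemma~\ref{growth} shows that $G$ is
amenable whenever $G_d$ is rigidly symmetric. Thus omitting amenability from
Theorem~\ref{main} does not enlarge the class of groups covered.
\end{remark}

\section{Inversion of integral operators with operator-valued kernels}\label{Sect2}

\begin{setting}\label{setting}
In this section $G$ is a unimodular locally compact group such that $G_d$ is rigidly
symmetric. If $G$ is discrete, its Haar measure is the counting measure. We fix a Hilbert
space $\Hc_0\ne\{0\}$ and a $C^*$-algebra $\Dc_0\subseteq\Bc(\Hc_0)$ that contains the
identity operator.
\end{setting}

\subsection*{Covariance algebras and their kernels}
For $m\colon G\to\Dc_0$ put $(\alpha_sm)(x)=m(s^{-1}x)$. Let
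$\Rc=\mathcal{RUC}_b(G,\Dc_0)$ be the $C^*$-algebra of bounded continuous functions $m$ with
$\lim_{s\to e}\norm{\alpha_sm-m}_\infty=0$. The covariance algebra
$\Bg=L^1(G,\Rc;\alpha)$ is the space of Bochner integrable functions $G\to\Rc$, with the
$L^1$-norm and the operations
\begin{equation}\label{operations}
(hf)(x)=\int_G h(s)\,\alpha_s(f(s^{-1}x))\de s,\qquad f^*(x)=\alpha_x(f(x^{-1})^*).
\end{equation}
The continuous functions with compact support form a dense $*$-subalgebra~$\Bg_c$.
We set $\Bg_1=\Bg$ if $G$ is discrete, in which case $\Bg$ is unital, and we let
$\Bg_1=\CC\1\dotplus\Bg$ be the unitization otherwise.

Let $\Rc$ act on $L^2(G,\Hc_0)$ by multiplication operators $\pi(m)$, and let $G$ act by left
translations $\lambda(s)$. Then $\pi$ is isometric and
$\lambda(s)\pi(m)\lambda(s)^*=\pi(\alpha_sm)$. Hence the strong integral
$\rho(f)=\int_G\pi(f(s))\lambda(s)\de s$ defines a contractive $*$-representation of~$\Bg$,
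which we extend unitally to~$\Bg_1$. Write $f(s,x)$ for $(f(s))(x)$. The substitution
$y=s^{-1}x$ shows that $\rho(f)$ is the integral operator $T_{K_f}$, where
$$(T_K\xi)(x)=\int_GK(x,y)\xi(y)\de y,\qquad K_f(x,y)=f(xy^{-1},x).$$
For $h,f\in\Bg_c$ the kernels are continuous, and a change of variable in
\eqref{operations} gives, for all $x,y\in G$,
\begin{equation}\label{kernels}
K_{hf}(x,y)=\int_GK_h(x,t)K_f(t,y)\de t,\qquad K_{f^*}(x,y)=K_f(y,x)^*.
\end{equation}

\begin{definition}
As in \cite{BB15}, we put $\Ac_{G,\Dc_0}=\{T_{K_f}\mid f\in\Bg\}=\rho(\Bg)$.
For discrete $G$ we denote by $\Kern(G,\Dc_0)$ the set of all $K\colon G\times G\to\Dc_0$ such
that $\norm{K(x,y)}\le\beta(xy^{-1})$ for some $\beta\in\ell^1(G)$ and all $x,y\in G$.
\end{definition}

The formulas \eqref{operations}, with sums in place of integrals, also define the unital
algebra $\Bg_d=\ell^1(G_d,\Rc;\alpha)$. The map
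$m\delta_s\mapsto\pi(m)\lambda(s)\delta_s$ is isometric, and it preserves products and
adjoints by the covariance relation (this embedding goes back to \cite{Le68}).
So $\Bg_d$ is a closed unital $*$-subalgebra of the hermitian algebra
$\ell^1(G_d,\Bc(L^2(G,\Hc_0)))$, and \emph{Lemma~\ref{strip} applies to $\Bg_d$}.

Finally, $\Bg$ is a unital left $\Bg_d$-module under
$$(\varphi f)(x)=\sum_{s\in G}\varphi(s)\,\alpha_s(f(s^{-1}x)),$$
with $\norm{\varphi f}\le\norm{\varphi}\norm{f}$ and $\varphi(hf)=(\varphi h)f$.
For each $f\in\Bg$ the map $s\mapsto\delta_sf$ is continuous. Indeed, this is clear for
$f=\beta(\cdot)m$ with $\beta\in L^1(G)$ and $m\in\Rc$, and such functions span a dense
subspace.

\subsection*{Division with remainder}
We first approximate convolutions by Riemann sums.

\begin{lemma}\label{riemann}
For all $h,f\in\Bg$ and $\varepsilon>0$ there is $\varphi\in\Bg_d$ such that
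$$\norm{\varphi}<\norm{h}+\varepsilon,\qquad\norm{hf-\varphi f}<\varepsilon,\qquad
\norm{h^*f-\varphi^*f}<\varepsilon.$$
\end{lemma}

\begin{proof}
By density we may assume $h\in\Bg_c$. Then the map
$$G\to\RR\times\Bg\times\Bg,\qquad
s\mapsto\bigl(\norm{h(s)},\ (h(s)\delta_s)f,\ (h(s)\delta_s)^*f\bigr)$$
is continuous and has compact support. Since
$(h(s)\delta_s)^*=h^*(s^{-1})\delta_{s^{-1}}$ and $G$ is unimodular, its integral is
$(\norm{h},hf,h^*f)$. Approximate this integral within $\varepsilon$ by a Riemann sum with
nodes $s_j$ and weights $c_j\ge0$, and take $\varphi=\sum_jc_jh(s_j)\delta_{s_j}$.
\end{proof}

\begin{lemma}\label{division}
For all $h,f\in\Bg$ there are $g\in\Bg$ and $\psi\in\Bg_d$ such that
$$h=g(\1-f)+\psi f\quad\text{and}\quad\norm{\psi}\le3\norm{h}.$$
\end{lemma}

\begin{proof}
Put $h_0=h$. Given $h_n$, use Lemma~\ref{riemann} to choose $\varphi_n\in\Bg_d$ with
$\norm{\varphi_n}\le\frac32\norm{h_n}$ such that $h_{n+1}:=h_nf-\varphi_nf$ has norm at most
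$\frac12\norm{h_n}$. (If $h_n=0$, take $\varphi_n=0$.) Then
$$h_n-h_{n+1}=h_n(\1-f)+\varphi_nf.$$
Summing over $n\ge0$ gives the assertion, with $g=\sum_nh_n$ and $\psi=\sum_n\varphi_n$.
\end{proof}

\begin{proposition}\label{hermitian}
The algebra $\Bg_1$ is hermitian.
\end{proposition}

\begin{proof}
It suffices to invert $z\1-a$ for $a=a^*\in\Bg$ and $z\in\CC\setminus\RR$.
Put $f=a/z$. Apply Lemma~\ref{riemann} to $a$ and $f$, and let
$b=\frac12(\varphi+\varphi^*)$. This gives $b=b^*\in\Bg_d$ with
$\norm{af-bf}<\frac13|\Img z|$. By Lemma~\ref{division} we can write
$$af-bf=g(\1-f)+\psi f\quad\text{with }\norm{\psi}<|\Img z|.$$
Since $zf=a$, this rearranges to
$$(z\1-b-\psi)f=(a+g)(\1-f).$$
By Lemma~\ref{strip}, $z\1-b-\psi$ is invertible in $\Bg_d$. Hence $f=w(\1-f)$ with
$w=(z\1-b-\psi)^{-1}(a+g)\in\Bg$, that is,
$$(\1+w)(\1-f)=\1.$$
Thus $z\1-a=z(\1-f)$ has a left inverse. So does $\bar z\1-a$, and taking adjoints shows that
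$z\1-a$ also has a right inverse.
\end{proof}

\begin{remark}\label{history}
The use of Riemann sums followed by a geometric iteration is Poguntke's idea. He used it in
\cite[Th.~2]{Po92} to prove that simple modules remain simple after discretization; see also
\cite[\S 3]{FL16}. The change made here is to run the iteration in the algebra itself, modulo
left multiples of $\1-f$. This produces the inverse directly, so no module has to be
constructed or given an inner product.
\end{remark}

\subsection*{Spectral radii and inverse-closedness}
The first step of the next proof is Hulanicki's argument for groups of subexponential growth
\cite{Hu66}; a version for Fell bundles is \cite[Prop.~6.3]{Fl24}. The passage from spectral
radii to inverses in Theorem~\ref{main} follows \cite[Prop.~2.5]{Hu72}.

\begin{proposition}\label{radius}
Every self-adjoint $b\in\Bg_1$ satisfies $r(b)\le\norm{\rho(b)}$.
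\end{proposition}

\begin{proof}
Step $1^\circ$. Let $a=a^*\in\Bg_c$ be supported in a compact neighborhood $Q$ of~$e$, and
put $C=\int_G\norm{a(s)}^2\de s$. For $y\in G$ and a unit vector $v\in\Hc_0$, the function
$\xi_{y,v}=K_a(\cdot,y)v$ satisfies $\norm{\xi_{y,v}}_2^2\le C$. By \eqref{kernels},
$$\langle K_{a^{n+2}}(x,y)v,w\rangle=\langle\rho(a)^n\xi_{y,v},\xi_{x,w}\rangle$$
for all $x,y\in G$ and unit vectors $v,w$. Hence
$\norm{a^{n+2}(s)}\le C\norm{\rho(a)}^n$ for every $s\in G$. As $a^{n+2}$ is supported in
$Q^{n+2}$, we get
$$\norm{a^{n+2}}\le C\,|Q^{n+2}|\,\norm{\rho(a)}^n,$$
and Lemma~\ref{growth} gives $r(a)\le\norm{\rho(a)}$.

Step $2^\circ$. Let $a=a^*\in\Bg$, and choose $a_0=a_0^*\in\Bg_c$ with
$\norm{a-a_0}<\varepsilon$. By Proposition~\ref{hermitian} we may use \eqref{ptak}
in~$\Bg_1$, so
$$r(a)\le r(a_0)+\varepsilon\le\norm{\rho(a_0)}+\varepsilon\le\norm{\rho(a)}+2\varepsilon.$$
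Thus $r(a)\le\norm{\rho(a)}$. This completes the proof if $G$ is discrete.

Step $3^\circ$. Let $G$ be nondiscrete, and write $b=t\1+a$ with $t\in\RR$ and
$a=a^*\in\Bg$. Take compact neighborhoods $V$ of $e$ with $|V|\to0$, and put
$\eta_V=|V|^{-1/2}\chi_Vv$ for a fixed unit vector $v\in\Hc_0$. For $f\in\Bg_c$ we have
$$|\langle\rho(f)\eta_V,\eta_V\rangle|\le|V|\sup_s\norm{f(s)}\to0.$$
By density also $\langle\rho(a)\eta_V,\eta_V\rangle\to0$, so $|t|\le\norm{\rho(b)}$.
Step~$2^\circ$ now gives
$$r(b)\le|t|+\norm{\rho(a)}\le3\norm{\rho(b)}.$$
Applying this to $b^n$ and taking $n$-th roots removes the factor~$3$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a unimodular locally compact group such that $G_d$ is rigidly symmetric, and let
$\Dc_0\subseteq\Bc(\Hc_0)$ be as in Setting~\ref{setting}. Then $\CC\1+\Ac_{G,\Dc_0}$ is an
inverse-closed $*$-subalgebra of $\Bc(L^2(G,\Hc_0))$. If $G$ is discrete, then
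$$\1\in\Ac_{G,\Dc_0}=\{T_K\mid K\in\Kern(G,\Dc_0)\}.$$
\end{theorem}

\begin{proof}
The space $\CC\1+\Ac_{G,\Dc_0}=\rho(\Bg_1)$ is a unital $*$-subalgebra. Let $f\in\Bg_1$ be
such that $S=\rho(f)$ is invertible, and put $b=\1-\norm{S}^{-2}f^*f$. Since $S^*S$ is
positive and invertible, $\norm{\rho(b)}<1$. By Proposition~\ref{radius} we have $r(b)<1$, so
$f^*f=\norm{S}^2(\1-b)$ is invertible in~$\Bg_1$. Therefore
$$S^{-1}=(S^*S)^{-1}S^*=\rho\bigl((f^*f)^{-1}f^*\bigr)\in\CC\1+\Ac_{G,\Dc_0}.$$

Now let $G$ be discrete. Then $\Rc=\ell^\infty(G,\Dc_0)$ and
$\1=\rho(\delta_e)\in\Ac_{G,\Dc_0}$. For $f\in\Bg$ the kernel $K_f$ is dominated by
$\beta=\norm{f(\cdot)}\in\ell^1(G)$. Conversely, if $K$ is dominated by
$\beta\in\ell^1(G)$, then $f(s,x):=K(x,s^{-1}x)$ satisfies $\norm{f(s)}\le\beta(s)$.
Hence $f\in\Bg$ and $K=K_f$.
\end{proof}

\end{document}
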